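\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{fact}[proposition]{Fact}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\boldsymbol{R}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\op}{\operatorname}
\newcommand{\mb}[1]{{\mathbf #1}}

\title[Flat M\"obius strips over a knot diagram]
{Flat M\"obius strips of given isotopy type\\
via height functions on a knot diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of the theorems of Kurono and Umehara that every
M\"obius strip in $\R^3$ is isotopic to a real-analytic flat one whose
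centerline is a line of curvature, and to one whose centerline is a
geodesic. Both centerlines are lifts of the same knot diagram.
\end{abstract}
\maketitle

\section*{Introduction}

Let $\mathbb M$ be the surface obtained from $\R\times(-1,1)$ by
identifying $(s,u)$ with $(s+1,-u)$. By a {\it M\"obius strip} we mean a
smooth embedding $f:\mathbb M\to\R^3$, and by its {\it centerline} the
closed curve $f(s,0)$. Two strips are {\it isotopic} if a smooth path of
embeddings joins them. A {\it M\"obius developable} is a ruled M\"obius
strip of zero Gaussian curvature. It is {\it principal} if its rulings
meet the centerline at right angles, which makes the centerline a line of
curvature. It is {\it rectifying} if the centerline has zero geodesic
curvature. The purpose of this paper is to give a simple proof of the two
main results of Kurono and Umehara \cite{KU}:

\begin{theoremA}
Every M\"obius strip is isotopic to a principal real-analytic M\"obius
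developable.
\end{theoremA}

\begin{theoremB}
Every M\"obius strip is isotopic to a rectifying real-analytic M\"obius
developable.
\end{theoremB}

Unknotted examples are due to Chicone and Kalton \cite{CK} in the
principal case, and to Wunderlich \cite{W} and Schwarz \cite{S} in the
rectifying case. With no condition on the centerline, R\o gen \cite{R}
realized every isotopy type by a flat surface, and Naokawa \cite{N}
studied the flat strips along a prescribed knot.

The only earlier proof of Theorems A and B known to us is that of
\cite{KU}. It assembles $C^\infty$ models from special arcs on a sphere,
a lemniscate and a torus, computes their twists, and then approximates the
models by real-analytic ones. For Theorem B, the inflection points and the
Darboux vector field have to be controlled throughout the approximation.

Our proof needs no such models. We fix one real-analytic knot diagram,
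chosen so that the required strip makes exactly half a turn relative to
the plane of the diagram. The only unknown is then the height $z$ of the
centerline above that plane. Theorem A becomes a single scalar equation
for $z$, which is solvable because a closed curve has total curvature
greater than $\pi$. Theorem B becomes a finite list of conditions on $z$
and its derivatives at finitely many points, which a trigonometric
polynomial can satisfy.

Several ingredients are borrowed. Lemma \ref{lem:strip} is the usual
description of the two kinds of developables (cf.\ \cite{CK,RR}).
Flattening a curve and applying the intermediate value theorem, as at the
end of the proof of Lemma \ref{lem:A}, is a step from \cite{KU}. The use
of a single inflection point, of odd order and with torsion vanishing to
sufficient order, follows Randrup and R\o gen \cite{RR} and \cite{KU}.
The idea that the inflection points of a projection record the turning of
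the principal normal appears in Banchoff \cite{B}; see also
\cite[Section 3]{GR}. Apart from textbook facts, the only result we quote
is the topological classification of strips (Fact \ref{fact}), on which
\cite{KU} also relies.

\section{Preliminaries}

Let $\gamma(s)$ be an embedded closed regular curve in $\R^3$ of period
$L$. A dot denotes $d/ds$, and $T:=\dot\gamma/|\dot\gamma|$. A function or
vector field $\xi$ is {\it odd-periodic} if $\xi(s+L)=-\xi(s)$. If $\xi$
is an odd-periodic vector field with $T\times\xi\ne0$ everywhere, then
$$
F_{\gamma,\xi}(s,u):=\gamma(s)+u\,\xi(s)\qquad(|u|<\varepsilon)
$$
is a M\"obius strip for small $\varepsilon>0$, after rescaling $s$ and
$u$. If in addition $\dot\xi$ is everywhere a multiple of $T$, the tangent
plane is constant along each ruling, so $F_{\gamma,\xi}$ is a M\"obius
developable.

\begin{lemma}\label{lem:strip}
Suppose that $\gamma$ is real-analytic, and let $P$ be a real-analytic
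odd-periodic unit normal vector field along $\gamma$. Put $Q:=T\times P$
and $\omega:=\dot P\cdot Q$.
\begin{enumerate}
\item If $\omega=0$, then $F_{\gamma,P}$ is a principal real-analytic
M\"obius developable.
\item If $\dot T=\kappa P$ for a function $\kappa$, and $\omega/\kappa$
extends to a real-analytic function $\sigma$ on $\R$, then $F_{\gamma,P}$
is isotopic to a rectifying real-analytic M\"obius developable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The vector $\dot P$ is orthogonal to $P$ and $Q$, so it is a multiple
of $T$.

(2) Put $D:=Q+\sigma T$. Since $\omega$ and $T$ are periodic while
$\kappa$ and $Q$ are odd-periodic, $D$ is odd-periodic. From
$\dot Q\cdot T=-Q\cdot\dot T=0$ we get $\dot Q=-\omega P$, and hence
$$
\dot D=-\omega P+\sigma\kappa P+\dot\sigma T=\dot\sigma T.
$$
Thus $F_{\gamma,D}$ is a real-analytic M\"obius developable. Along
$\gamma$ its tangent plane is spanned by $T$ and $Q$, both orthogonal to
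$\dot T$, so $\gamma$ is a geodesic. The fields $(1-\lambda)P+\lambda D$
$(0\le\lambda\le1)$ are odd-periodic and nowhere tangent to $\gamma$, and
give an isotopy from $F_{\gamma,P}$ to $F_{\gamma,D}$.
\end{proof}

The {\it M\"obius twisting number} $\op{Mtn}(f)\in\frac12+\Z$ of a strip
$f$ is half the linking number of the centerline with the curve
$s\mapsto f(s,u_0)$, where $u_0>0$ is small and $s$ runs over two periods.

\begin{fact}[\cite{RR2}]\label{fact}
Two M\"obius strips are isotopic if their centerlines have the same
oriented knot type and their M\"obius twisting numbers are equal.
\end{fact}

We recall the reason. An ambient isotopy makes the centerlines coincide.
Narrowing and straightening the strips then brings each to the form
$F_{\gamma,P}$ with $P$ a unit normal field. If the twisting numbers are
equal, the angle between the two fields is a periodic real function, and
it can be scaled down to zero.

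\begin{definition}
A {\it diagram} is a closed regular curve $c$ in the $xy$-plane whose only
self-intersections are finitely many transversal double points, the
{\it crossings}, with one branch marked as upper at each. We parametrize
$c$ by arclength $s$ and denote its length by $L$. A {\it height function}
is a smooth $L$-periodic function $z$ which, at each crossing, is larger
on the upper branch than on the lower one. Its {\it lift} is the embedded
curve
$$
\gamma_z:=c+z\,\mb e_3,\qquad \mb e_3:=(0,0,1).
$$
\end{definition}

The height functions form a nonempty convex set, so all lifts of a diagram
have the same oriented knot type. This set is $C^0$-open and is preserved
by multiplication by positive constants.

Put $\mb t:=\dot c$ and $\mb n:=\mb e_3\times\mb t$, and let $k$ be the
signed curvature of $c$, so that $\dot{\mb t}=k\mb n$ and
$\dot{\mb n}=-k\mb t$. With $\alpha:=\arctan\dot z$, the vectors
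$$
T=\cos\alpha\,\mb t+\sin\alpha\,\mb e_3,\qquad \mb n,\qquad
\mb m:=T\times\mb n=-\sin\alpha\,\mb t+\cos\alpha\,\mb e_3
$$
form a periodic orthonormal frame along $\gamma_z$, and
\begin{equation}\label{eq:T}
\dot T=k\cos\alpha\,\mb n+\dot\alpha\,\mb m.
\end{equation}
For a smooth function $\theta$ on $\R$, let
$P_\theta:=\cos\theta\,\mb n+\sin\theta\,\mb m$. The function $\omega$ of
Lemma \ref{lem:strip} for this field is
\begin{equation}\label{eq:omega}
\omega=\dot\theta+\dot{\mb n}\cdot\mb m=\dot\theta+k\sin\alpha.
\end{equation}
The field $P_\theta$ is odd-periodic if it makes half a turn, that is, if
\begin{equation}\label{eq:half}
\theta(s+L)=\theta(s)+\pi\qquad(s\in\R).
\end{equation}

\begin{proposition}\label{prop:diagram}
For each M\"obius strip $f$ there is a real-analytic diagram $c$, whose
curvature takes both signs, such that $F_{\gamma_z,P_\theta}$ is isotopic
to $f$ for every height function $z$ and every $\theta$ satisfying
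\eqref{eq:half}.
\end{proposition}

\begin{proof}
Consider any diagram, and let $w$ be its writhe, the sum of the signs of
its crossings. The parallel curve $\gamma_z+\varepsilon\mb n$ passes under
$\gamma_z$ once near each crossing, with the sign of that crossing, and
nowhere else. So its linking number with $\gamma_z$ is $w$
(cf.\ \cite[\S2.2.3]{CDM}). By \eqref{eq:half}, the curve
$\gamma_z+\varepsilon P_\theta$ $(0\le s\le2L)$ is homologous, on the
boundary of the $\varepsilon$-tube about $\gamma_z$, to twice this
parallel plus one right-handed meridian. Hence
$$
\op{Mtn}(F_{\gamma_z,P_\theta})=w+\tfrac12.
$$

Now take a diagram of the oriented centerline of $f$. A small curl (the
first Reidemeister move) changes $w$ by $+1$ or $-1$, as we please, and
keeps the knot type. So we can arrange that $w+\frac12=\op{Mtn}(f)$.
A small S-shaped bend away from the crossings makes the curvature take
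both signs. The knot type, the signed crossings and this last property all
persist under $C^2$-small perturbations. We may therefore replace the
diagram by a partial sum of its Fourier series, which remains
real-analytic when reparametrized by arclength. Fact \ref{fact} completes
the proof.
\end{proof}

From now on we fix a M\"obius strip $f$ and a diagram $c$ as in
Proposition \ref{prop:diagram}. It remains to choose real-analytic $z$ and
$\theta$ which satisfy \eqref{eq:half} and the appropriate hypothesis of
Lemma \ref{lem:strip}.

\section{A principal M\"obius developable over a given diagram}

By \eqref{eq:omega}, if $\omega=0$ then the increase of $\theta$ over a
period equals
$$
I(z):=-\int_0^L k\sin\alpha\,ds
=-\int_0^L\frac{k\,\dot z}{\sqrt{1+\dot z^2}}\,ds.
$$
The last integral makes sense for every $z\in C^1([0,L])$ and is
continuous in the $C^1$-norm. Its integrand is bounded in absolute value
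by $|k|$, however steep $z$ is. For this reason the conditions at the
crossings have almost no effect on it.

\begin{lemma}\label{lem:A}
There is a real-analytic height function $z$ with $I(z)=\pi$.
\end{lemma}

\begin{proof}
For $\mu>0$ put $g(s):=-\mu\int_0^s k(t)\,dt$ on $[0,L]$. Then
$$
I(g)=\int_0^L\frac{\mu k^2}{\sqrt{1+\mu^2k^2}}\,ds
\longrightarrow\int_0^L|k|\,ds\qquad(\mu\to\infty).
$$
The limit is the total curvature of a closed curve, which is at least
$2\pi$ by Fenchel's theorem. Fix $\mu$ with $I(g)>\pi$.

Let $S\subset[0,L]$ be the finite set consisting of $0$, $L$ and the
parameters of the crossings. Take any height function $z_0$, and a smooth
cut-off function $\chi$ on $[0,L]$ which equals $1$ near $S$ and whose
support has measure less than $\delta$. The function
$h:=\chi z_0+(1-\chi)g$ agrees with $z_0$ near $S$, so it extends
periodically to a height function. Moreover
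$$
|I(h)-I(g)|\le2\delta\max|k|,
$$
so $I(h)>\pi$ if $\delta$ is small. The Fourier series of $h$ converges in
$C^1$, so one of its partial sums $z_1$ is a real-analytic height function
with $I(z_1)>\pi$. Since $I(0)=0$, there is $\lambda\in(0,1)$ with
$I(\lambda z_1)=\pi$, and we take $z:=\lambda z_1$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $z$ as in Lemma \ref{lem:A}, and put
$\theta(s):=-\int_0^s k\sin\alpha\,dt$. This function is real-analytic,
satisfies \eqref{eq:half} because $I(z)=\pi$, and gives $\omega=0$ by
\eqref{eq:omega}. By Lemma \ref{lem:strip}\,(1), $F_{\gamma_z,P_\theta}$
is a principal real-analytic M\"obius developable. By Proposition
\ref{prop:diagram}, it is isotopic to $f$.
\end{proof}

\section{Proof of Theorem B}

The function $k$ is real-analytic and periodic, and takes both signs. So
it has finitely many zeros in a period, and at one of them it passes from
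negative to positive values. Shifting the parameter, we may assume that
\begin{equation}\label{eq:k}
k(s)=as^N+O(s^{N+1})\quad(s\to0),\qquad a>0,\quad N\text{ odd}.
\end{equation}

\begin{lemma}\label{lem:B}
There is a real-analytic height function $z$ such that
\begin{enumerate}
\item[{\rm(a)}] $\ddot z(s)=O(s^{2N+1})$ as $s\to0$,
\item[{\rm(b)}] $\ddot z>0$ at every zero of $k$ in $(0,L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Prescribe $z=1$ at the upper and $z=-1$ at the lower parameter of each
crossing. Prescribe also $z^{(j)}(0)=0$ for $2\le j\le2N+2$, and
$\ddot z=1$ at the zeros of $k$ in $(0,L)$. The first group of conditions
concerns only values and the second only derivatives, so they cannot
conflict. The map $\zeta(s):=e^{2\pi is/L}$ is injective on $[0,L)$ and
has nonzero derivative. Hermite interpolation therefore gives a complex
polynomial $p$ such that $p\circ\zeta$ meets these finitely many
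conditions. Take $z:=\op{Re}(p\circ\zeta)$.
\end{proof}

\begin{proof}[Proof of Theorem B]
Take $z$ as in Lemma \ref{lem:B}. Since $\dot\alpha=\ddot z\cos^2\alpha$
and $\cos\alpha>0$, properties (a) and (b) also hold with $\dot\alpha$ in
place of $\ddot z$. We combine the two components of $\dot T$ in
\eqref{eq:T} into the complex-valued function
$$
V(s):=\frac{k\cos\alpha+i\dot\alpha}{\sin^N(\pi s/L)},
$$
which is odd-periodic because $N$ is odd. By \eqref{eq:k} and (a), $V$
extends real-analytically across $s=0$, and $V(0)$ is real and positive.
By (b), the imaginary part of $V$ is positive at each point of $(0,L)$
where its real part vanishes. Thus $V$ is real-analytic and nowhere zero
on $\R$, and we can write $V=re^{i\theta}$ with real-analytic functions
$r>0$ and $\theta$, where $\theta(0)=0$. Then \eqref{eq:T} becomes
$$
\dot T=\kappa P_\theta,\qquad \kappa:=r\sin^N(\pi s/L).
$$

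We first check \eqref{eq:half}. As $V$ is odd-periodic,
$\theta(s+L)-\theta(s)$ is a constant odd multiple of $\pi$. On $[0,L]$
the function $V$ avoids the negative imaginary axis, so
$-\pi/2<\theta<3\pi/2$ there. The constant, which equals $\theta(L)$, must
therefore be $\pi$.

Next we check that $\omega/\kappa$ is real-analytic. The zeros of $\kappa$
are the multiples of $L$, and each has order $N$. Since $\omega/\kappa$ is
odd-periodic, it suffices to consider $s=0$. There
$\kappa\sin\theta=\dot\alpha=O(s^{2N+1})$ and $\theta(0)=0$, so the
real-analytic function $\theta$ vanishes to order at least $N+1$. By
\eqref{eq:omega} and \eqref{eq:k},
$$
\omega=\dot\theta+k\sin\alpha=O(s^N),
$$
as required.

By Lemma \ref{lem:strip}\,(2), $F_{\gamma_z,P_\theta}$ is isotopic to a
rectifying real-analytic M\"obius developable. By Proposition
\ref{prop:diagram}, it is also isotopic to $f$.
\end{proof}

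\begin{example}
The figure-eight curve $(\sin t,\ (1-\cos t)\sin t)$ has one crossing,
with parameters $t=0$ and $t=\pi$. Its curvature is a positive multiple of
$(1+2\cos^2t)\sin t$, so $N=1$. The function $z=(\cos t-1)^3$ vanishes to
order six at $t=0$ and has a nondegenerate minimum at $t=\pi$. If the
branch $t=0$ is marked as upper, $z$ is thus a height function, and it
satisfies (a) and (b) after passing to arclength. Up to a rotation, the
lift is the centerline of Schwarz's strip \cite{S}.
\end{example}

\end{document}
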